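\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Van Lambalgen's theorem fails for\\ Kolmogorov--Loveland randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
  \noindent
  For every Martin-L\"of random sequence $\alpha$ we construct a Martin-L\"of random sequence $\beta$ that is
  Kolmogorov--Loveland random relative to $\alpha$, such that the interleaving of $\alpha$ and $\beta$ is not
  computably random. For an arbitrary $\alpha$, we determine the oracles relative to which $\beta$ can be made Martin-L\"of random.
\end{abstract}

\noindent
Suppose that the testing of a bitsequence is divided between two inspectors. One may apply any effective
statistical test to the odd bits. The other has all odd bits on the table and may gamble on the even bits,
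in whatever order seems most profitable. Neither finds anything suspicious. Could a third person, who reads
the whole sequence from left to right, announce infinitely many of its bits in advance and never be wrong?
We show that this can happen.

\smallskip

A {\em strategy} gambles on a sequence, starting with capital~$1$. In each move it uses the answers received so far
to select an unread position and a rational {\em stake} $h\in[-1,1]$. It then receives the bit at this position, and its capital
is multiplied by $1+h$ if the bit is~$1$, and by $1-h$ otherwise. A sequence is {\em Kolmogorov--Loveland random}
({\em KL-random}) if every partial computable strategy has bounded capital on it. It is {\em partial computably random} if this holds
for the strategies that read from left to right, and {\em computably random} ({\em CR}) if it holds for the total ones among these.
Randomness {\em relative to} $\alpha$ is obtained by giving the strategies the oracle~$\alpha$.
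Together with Martin-L\"of (ML) and Schnorr randomness\footnote{
  We use the following standard descriptions, see~\cite{DH}. A {\em Solovay test} relative to $Z$ is a sequence of sets, uniformly effectively open relative to $Z$,
  whose measures have a finite sum. A sequence is {\em ML-random} relative to $Z$ if it lies in only finitely many sets of each such test.
  It is {\em Schnorr random} relative to $Z$ if it lies in only finitely many members of each $Z$-computable sequence of clopen sets $C_0,C_1,\dots$
  in which $C_n$ has measure at most $2^{-n}$.
}
these notions form a scale:
\[
  \text{ML-random}\;\Rightarrow\;\text{KL-random}\;\Rightarrow\;\text{partial computably random}\;\Rightarrow\;\text{CR}\;\Rightarrow\;\text{Schnorr random}.
\]
A {\em predictor} is a total computable function that maps each string to $0$, $1$ or ``pass''.
It {\em succeeds} on a sequence if it outputs a bit on infinitely many prefixes, and this is always the next bit of the sequence.
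Such a sequence is not CR, because one can bet everything on each prediction.
We write $\alpha\oplus\beta=\alpha_1\beta_1\alpha_2\beta_2\dots$

Bauwens~\cite{Bauwens} constructed, for any CR sequence $\alpha$, a sequence $\beta$ that is CR relative to $\alpha$ and for which $\alpha\oplus\beta$ is not CR.
Each segment of his $\beta$ is one of two strings that can be computed from $\alpha$ and the preceding segments.
Hence this $\beta$ is not partial computably random relative to $\alpha$. How far up the scale can such an example be pushed?

\begin{theorem}\label{th:main}
  For every ML-random $\alpha$ there exists an ML-random $\beta$ such that
  \begin{itemize}
    \item $\beta$ is KL-random relative to $\alpha$,
    \item $\alpha$ is Schnorr random relative to $\beta$, and
    \item a predictor succeeds on $\alpha\oplus\beta$. In particular, $\alpha\oplus\beta$ is not CR.
  \end{itemize}
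  If $\alpha$ is ML-random relative to an oracle $Z$, then $\beta$ can be chosen ML-random relative to $Z$ as well.
\end{theorem}

None of the three items can be improved by a step on the scale.
First, if $\beta$ were ML-random relative to $\alpha$, then $\alpha\oplus\beta$ would be ML-random by van Lambalgen's theorem~\cite{vL}.
Secondly, if $\alpha$ were CR relative to $\beta$, then each half would be CR relative to the other, and this makes $\alpha\oplus\beta$ CR~\cite{Bauwens}.
Thirdly, $\alpha\oplus\beta$ is necessarily Schnorr random, because $\alpha$ is Schnorr random and $\beta$ is Schnorr random relative to it~\cite{FS,MR}.

If we leave out the second item, no assumption on $\alpha$ is needed, and we can say exactly how random $\beta$ can be.

\begin{theorem}\label{th:all}
  There exists a predictor such that the following holds for all sequences $\alpha$ and~$Z$.
  \begin{itemize}
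    \item[(a)] There exists a $\beta$ that is KL-random relative to $\alpha$, such that the predictor succeeds on $\alpha\oplus\beta$.
    \item[(b)] Such a $\beta$ can be chosen ML-random relative to $Z$ if and only if some sequence is ML-random relative to $Z$ but not relative to $\alpha$.
  \end{itemize}
\end{theorem}

For a CR sequence $\alpha$, the condition in (b) is necessary even if we only ask that $\alpha\oplus\beta$ is not CR.
Indeed, Rute~\cite[Lemma 12]{Rute} showed that $\alpha\oplus\beta$ is CR whenever $\alpha$ is CR and $\beta$ is ML-random relative to~$\alpha$.
For CR $\alpha$ and computable $Z$ the condition always holds.\footnote{
  If $\alpha$ is ML-random, then $\alpha$ itself is a witness. Otherwise $\alpha$ has high degree~\cite{NST},
  while an oracle that does not change the class of ML-random sequences has low degree~\cite{Nies}.
}
So in Bauwens' theorem, for every CR sequence $\alpha$, one can take $\beta$ to be both ML-random and KL-random relative to~$\alpha$.

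\medskip
Van Lambalgen's theorem consists of two implications. One goes from the randomness of $\alpha\oplus\beta$ to that of $\alpha$ and of $\beta$ relative to~$\alpha$.
It fails for computable and Schnorr randomness~\cite{Yu}, but holds for KL-randomness:
Merkle et al.~\cite{MMNRS} proved that $\alpha\oplus\beta$ is KL-random if and only if each half is KL-random relative to the other.
Theorem~\ref{th:main} refutes the other implication, with a single example, for all notions between KL-randomness and computable randomness.
As far as we know, this is new for KL-randomness and for partial computable randomness.
Such an example can only exist if KL-randomness differs from ML-randomness relative to~$\alpha$.
The two notions were separated very recently by Liu and Meng~\cite{LM}, and Kjos-Hanssen~\cite{KH} adapted their method to questions about base invariance and lowness.
The separation by itself gives a $\beta$ that fails an ML-test relative to~$\alpha$.
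In our examples the failure is visible to a total algorithm that reads $\alpha\oplus\beta$ in order.

\section*{Proof}

We combine two known techniques. From~\cite{Bauwens} we take the idea of storing in $\beta$ a bit of $\alpha$ whose position exceeds
the time needed to find out where it is stored. From Liu and Meng~\cite{LM}, who build on Petrovi\'c~\cite{Petrovic}, we take the way to hide information from
nonmonotonic strategies: impose parity constraints on disjoint finite sets of positions, and show that the stakes on the bits determined by these constraints have a finite sum.
Lemma~\ref{lem:cells} is a variant of their Lemma~3, and our estimate of the capital follows their plan.
The main new ingredients are the predictor, a shape for the constraints that makes any two of them independent, and Lemma~\ref{lem:heavy}.
No result of these papers is assumed. The uniform measure is denoted by~$\lambda$.

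\medskip
{\em Blocks.}
A {\em block} $B$ of {\em rank} $r\ge1$ is a family of disjoint sets $F_u$, indexed by $u\in\{0,1\}^r$, of $r$ positions each.
These sets are its {\em cells}. We also write $B$ for their union, and $r_B$ for the rank. The {\em syndrome} of $\beta$ is the vector
\[
  \sigma_B(\beta)=\sum_{u}\Big(\sum_{a\in F_u}\beta_a\Big)u\;\in\;\{0,1\}^r,
\]
computed modulo~$2$. For a nonzero $v\in\{0,1\}^r$, the inner product $v\cdot\sigma_B(\beta)$ is the parity of $\beta$ on the union of the cells $F_u$ with $u\cdot v=1$.
We call these unions the {\em checks} of~$B$. As in the Hadamard code, each check consists of exactly half of the cells. Hence it has $r2^{r-1}$ positions.

\begin{lemma}\label{lem:block}
  Let $B$ be a block, $T$ a finite set of positions, and let $\beta$ be uniformly distributed.
  \begin{itemize}
    \item[(i)] $\sigma_B(\beta)$ is uniformly distributed. It is independent of $\sigma_{B'}(\beta)$ if the block $B'$ is disjoint from $B$ or has a different rank.
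    \item[(ii)] If $T$ contains no check of $B$, then $\sigma_B(\beta)$ is independent of the bits in $T$.
    \item[(iii)] If $a\notin T$ and no check $S$ of $B$ satisfies $a\in S\subseteq T\cup\{a\}$, then $\beta_a$ is independent of the pair formed by $\sigma_B(\beta)$ and the bits in~$T$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Identify a finite set of positions with the linear form that sums its bits. The checks of $B$ are the nonzero elements of a space $W$ of dimension $r_B$, so the syndrome is uniform.
  Two spaces of forms that intersect only in $0$ take independent values on~$\beta$.
  In (i), the blocks have no common check, because their checks are disjoint or differ in size.
  In (ii), $W$ intersects the space of subsets of $T$ only in~$0$. In (iii), the form $\{a\}$ is not in the sum of these two spaces.
\end{proof}

{\em The predictor.}
Let $I$ be the set of strings $w$ whose prefix complexity relative to $\alpha$ is at most~$|w|$.
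This set can be enumerated with oracle $\alpha$, uniformly in $\alpha$, and $\sum_{w\in I}2^{-|w|}\le1$.
It contains all sufficiently long prefixes of $\alpha$. By the Levin--Schnorr theorem, it contains infinitely many prefixes of each sequence that is not ML-random relative to~$\alpha$.

Fix a computable injective function that assigns to each integer $e\ge1$ and string $w$ an integer $r(e,w)\ge2(e+|w|+2)$, and let
\[
  J(e,w)=2^{r(e,w)-e-|w|-2}\;\ge\;2^{r(e,w)/2}.
\]
An {\em $(e,w)$-table} is a list of $J(e,w)$ disjoint blocks of rank $r(e,w)$, in which each block $B$ comes with a {\em pattern} $y_B\in\{0,1\}^{r_B-1}$.
If $w\in I$ and the $e$-th machine with oracle $\alpha$ prints an $(e,w)$-table on input $(e,w)$, we say that the blocks of this table are {\em registered}.
Two different registered blocks are disjoint or have different ranks, so their syndromes are independent. Moreover,
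\begin{equation}\label{eq:weight}
  \sum_{B\text{ registered}}2^{-r_B}\;\le\;\sum_{e\ge1}\sum_{w\in I}2^{-e-|w|-2}\;\le\;\frac14 .
\end{equation}

Enumerate the registered blocks with their patterns, without repetitions and uniformly in~$\alpha$. By adding delays, we arrange that step $t$ of the enumeration
uses only $\alpha_1\dots\alpha_{t-1}$ and lists at most one block, all of whose positions are below~$t$.
On input $\alpha_1\beta_1\dots\alpha_{t-1}\beta_{t-1}$ the predictor simulates step~$t$. If a block $B$ is listed and $\sigma_B(\beta)=y_Bb$ for some bit $b$,
it outputs $b$ as its prediction for~$\alpha_t$. In all other cases, and on strings of odd length, it passes. This is a total computable function.

From now on $\alpha$ is fixed. For the block $B$ that is listed in step $t$, let
\[
  E_B=\{\beta:\sigma_B(\beta)=y_B\alpha_t\}\qquad\text{and}\qquad E'_B=\{\beta:\sigma_B(\beta)=y_B\overline{\alpha_t}\},
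\]
where the bar denotes the opposite bit. Both sets have measure $2^{-r_B}$.
The predictor succeeds on $\alpha\oplus\beta$ if and only if $\beta$ lies in infinitely many sets $E_B$ and in none of the sets $E'_B$.

\medskip
{\em The gambler.}
We merge all strategies into one gambler that has a random {\em seed}~$\gamma$. If $\gamma$ starts with $0^{i-1}1$, the gambler follows the $i$-th partial computable strategy with oracle~$\alpha$.
It makes no further moves once this strategy diverges or proposes an illegal move. It keeps half of its initial capital aside: when the strategy has capital $d$, the gambler has $(1+d)/2$.
Its stakes are then rational numbers in $(-1,1)$.
We slow down the computation so that in step $t$ the gambler uses only the first $t$ bits of $\gamma$ and makes at most one move, at a position that is at most~$t$.

Let $\Omega$ be the space of pairs $(\gamma,\beta)$, with the uniform measure~$\lambda$. Sets of sequences $\beta$ are also regarded as events in~$\Omega$.
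What happens up to time $V$ depends only on the first $V$ bits of $\gamma$ and $\beta$, and can be computed from them with oracle~$\alpha$.
The {\em history} before step $t$ consists of the first $t$ bits of $\gamma$ and the answers received in earlier steps. It determines the move in step~$t$.
As an event, a history just prescribes these bits of $\gamma$ and the bits of $\beta$ that have been read.

A move with stake $h$ changes the logarithm of the capital on average by $\frac12\ln(1-h^2)\le-h^2/2$, and the capital never drops below $1/2$.
Summing over all moves, we get
\begin{equation}\label{eq:squares}
  \E_\lambda\sum h^2\;\le\;2\ln2\;<\;2 .
\end{equation}

For a finite set $F$ of positions, let $R_F$ be the event that the gambler eventually reads all of $F$, and $R_F^V$ the event that it has done so by time~$V$.
We write $R_a$ for $R_{\{a\}}$. The next lemma produces cells such that, with high probability, the gambler either reads all of them by a known time, or never finishes most of them.
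It is essential that the event $H$ which separates these cases does not depend on~$\delta$.

\begin{lemma}\label{lem:cells}
  There exists a measurable $H\subseteq\Omega$ with the following property. For each rational $\delta>0$ there exist a number $m$ and an algorithm with oracle $\alpha$ that,
  given positive integers $r\ge m$, $N$ and $z$, outputs a time $V$ and disjoint sets $F_1,\dots,F_N$ of $r$ positions above $z$, such that
  \[
    \lambda\big(H\setminus R^V_{F_1\cup\dots\cup F_N}\big)<\delta\qquad\text{and}\qquad\lambda(R_{F_i}\setminus H)<\delta\quad\text{for all }i .
  \]
\end{lemma}
\begin{proof}
  Let $p=\limsup_a\lambda(R_a)$. A bounded sequence in $L^2(\Omega)$ has a weakly convergent subsequence.
  Hence there is an infinite set $M$ of positions along which $\lambda(R_a)$ tends to $p$ and the indicators $1_{R_a}$ converge weakly to a function $g$ with values in $[0,1]$.
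  Let $H=\{g=1\}$. Along $M$ we have $\lambda(H\setminus R_a)\to\int_H(1-g)=0$.

  Let $\varepsilon=\delta/4$ and choose $m\ge1$ such that $\int_{\Omega\setminus H}g^m<\varepsilon$.
  Above any bound, $M$ contains a set $F'$ of $m$ positions with $\lambda(R_{F'}\setminus H)<\varepsilon$.
  Indeed, select its elements $a_1<\dots<a_m$ one by one, maintaining
  \[
    \int_{\Omega\setminus H}g^{m-i}\,1_{R_{a_1}}\cdots1_{R_{a_i}}<\varepsilon .
  \]
  By weak convergence, every sufficiently large element of $M$ can serve as the next~$a_i$.

  Fix rationals $p^-<p<p^+$ with $p^+-p^-<\varepsilon/m$, a number $z_0$ such that $\lambda(R_a)<p^+$ for all $a>z_0$, and a clopen set $H'$ that differs from $H$ on a set of measure less than~$\varepsilon$.
  These finite data are built into the algorithm. It searches for a time $V$, disjoint sets $F_1,\dots,F_N$ of $r$ positions above $z$ and $z_0$, and subsets $F'_i\subseteq F_i$ of size $m$, such that
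  \begin{itemize}
    \item $\lambda(R_a^V)>p^-$ for all $i$ and all $a\in F'_i$,
    \item $\lambda(R^V_{F'_i}\setminus H')<2\varepsilon$ for all $i$, and
    \item $\lambda(H'\setminus R^V_{F_1\cup\dots\cup F_N})<2\varepsilon$.
  \end{itemize}
  These conditions are decidable with oracle~$\alpha$. To see that the search terminates, take the sets $F'_i$ as in the previous paragraph and complete them with other elements of $M$,
  using only positions so large that $\lambda(R_a)>p^-$ and $\lambda(H\setminus R_a)<\varepsilon/(Nr)$.
  The three strict inequalities then hold without the time bound, and hence for all large~$V$.

  Now consider any solution. The third condition gives $\lambda(H\setminus R^V_{F_1\cup\dots\cup F_N})<3\varepsilon$.
  The first gives $\lambda(R_a\setminus R_a^V)<\varepsilon/m$ for all $a\in F'_i$. Since $R_{F_i}\subseteq R_{F'_i}$, we obtain
  \[
    \lambda(R_{F_i}\setminus H)\le\lambda(R_{F'_i}\setminus R^V_{F'_i})+\lambda(R^V_{F'_i}\setminus H')+\lambda(H'\setminus H)<4\varepsilon. \qedhere
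  \]
\end{proof}

A move is {\em forced} for a block $B$ if it reads the last unread position of some check of~$B$.
There are at most $r_B$ such moves, because the completely read checks are the nonzero elements of a space whose dimension grows with each of them.
Let $D_B$ be the event that a forced move for $B$ is ever made.
The {\em cost} $X_B^V$ is the sum of $|h|$ over the forced moves for $B$ up to time $V$,
increased by $1$ if at time $V$ such a move has been made but some position of $B$ is still unread.

\begin{lemma}\label{lem:table}
  For each rational $\delta>0$ and each computable integer function $z(\cdot,\cdot)$ there exists an $e$ such that the following holds for all but finitely many $w\in I$.
  On input $(e,w)$, the $e$-th machine with oracle $\alpha$ prints an $(e,w)$-table whose positions are above $z(e,w)$, and there is a time $V$ such that
  \begin{itemize}
    \item[(i)] each block $B$ of the table satisfies $\lambda(H\setminus R^V_B)<\delta$ and $\lambda(D_B\setminus H)<2\delta$,
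    \item[(ii)] the average of $\E_\lambda[X^V_B\mid E_B]$ over the blocks of the table is at most $8\delta$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Consider the following machine. On input $(e,w)$, it computes $r=r(e,w)$ and $J=J(e,w)$. If $r\ge m$, it uses Lemma~\ref{lem:cells} to obtain a time $V$ and $J2^r$ cells above $z(e,w)$,
  and groups them into $J$ blocks. For each block $B$, it selects the pattern $y_B$ that minimizes the expected cost $X^V_B$, given that the syndrome starts with~$y_B$.
  These expectations are rational numbers that can be computed with oracle~$\alpha$. Let $e$ be an index of this machine.
  For all but finitely many $w$ we have $r\ge m$ and $\sqrt{2r/J}\le\delta$.

  The first inequality in (i) is immediate. In the event $D_B$, at least half of the cells of $B$ are read completely, so the second follows from Lemma~\ref{lem:cells} and Markov's inequality.

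  The blocks of the table have at most $rJ$ forced moves in total. By the Cauchy--Schwarz inequality and~\eqref{eq:squares}, the expected sum of $|h|$ over these moves is at most $\sqrt{2rJ}\le\delta J$.
  The additional $1$ in the cost of $B$ is only paid in the event $D_B\setminus R^V_B$, which has measure less than $3\delta$ by~(i).
  Hence the average of $\E_\lambda X^V_B$ is at most $4\delta$.
  Conditioning on the pattern $y_B$ does not increase the expected cost. Conditioning on the last bit of the syndrome at most doubles it, whatever the value of this bit, because the cost is nonnegative.
  This proves~(ii).
\end{proof}

To make $\beta$ ML-random, we must find tables whose constraints do not push $\beta$ into a given open set.
Fix $e$, a measurable set $A$ of sequences and a rational~$q$. We call a string $w$ {\em $(A,q)$-heavy} if there exist $J(e,w)$ disjoint blocks $B$ of rank $r(e,w)$,
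and a vector $s_B$ for each of them, such that the average of $\lambda(A\mid\sigma_B=s_B)$ exceeds~$q$.
If $A$ is effectively open relative to $Z$, the heavy strings can be enumerated with oracle $Z$, uniformly in $A$ and~$q$.

\begin{lemma}\label{lem:heavy}
  If $\delta>0$ and $q\ge\lambda(A)+\delta$, then the sum of $2^{-|w|}$ over all $(A,q)$-heavy strings $w$ is at most $2^{e+2}/\delta^2$.
\end{lemma}
\begin{proof}
  For each heavy $w$, fix witnessing blocks and vectors, write $r=r(e,w)$ and $J=J(e,w)$, and let
  \[
    \varphi_w=\sum_B\big(2^r\,1_{\{\sigma_B=s_B\}}-1\big).
  \]
  Each term has mean $0$ and squared $L^2$-norm $2^r-1$. By Lemma~\ref{lem:block}(i), any two terms are independent, whether they belong to the same $w$ or not.
  Hence the functions $\varphi_w$ are orthogonal and $0<\|\varphi_w\|^2\le J2^r$. Moreover,
  $\langle1_A,\varphi_w\rangle=\sum_B\big(\lambda(A\mid\sigma_B=s_B)-\lambda(A)\big)\ge\delta J$. By Bessel's inequality,
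  \[
    1\;\ge\;\sum_w\frac{\langle1_A,\varphi_w\rangle^2}{\|\varphi_w\|^2}\;\ge\;\delta^2\sum_w J(e,w)\,2^{-r(e,w)}\;=\;\delta^2\,2^{-e-2}\sum_w2^{-|w|}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
  By~\eqref{eq:weight}, the sets $E_B$ form a Solovay test relative to~$\alpha$. So if the predictor succeeds on $\alpha\oplus\beta$, then $\beta$ is not ML-random relative to~$\alpha$.
  This proves that the condition in (b) is necessary.

  We prove (a) and the sufficiency in (b) together. For (a), let $U$ be empty. For (b), let $\xi$ be ML-random relative to $Z$ but not relative to $\alpha$,
  and let $U$ be a set of measure at most $1/4$ that is effectively open relative to $Z$ and contains all sequences that are not ML-random relative to~$Z$.

  We select, non-effectively, disjoint registered blocks $B_1,B_2,\dots$ and times $V_1,V_2,\dots$
  Let $k_j$ be the sum of the ranks of $B_1,\dots,B_j$, let $G_j=E_{B_1}\cap\dots\cap E_{B_j}$, and let $P_j$ be $\lambda$ conditioned on~$G_j$.
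  Thus $k_0=0$, $P_0=\lambda$ and $\lambda(G_j)=2^{-k_j}$. We use the bounds
  \begin{equation}\label{eq:density}
    P_{j-1}\le2^{k_{j-1}}\lambda\qquad\text{and}\qquad P_j\le2^{k_{j-1}}\lambda(\,\cdot\mid E_{B_j}).
  \end{equation}
  Let $\mathcal S_0$ be empty. At stage $j\ge1$ we set $\delta_j=2^{-k_{j-1}-j}/100$ and do the following.
  \begin{itemize}
    \item Choose a finite set $\mathcal S_j\supseteq\mathcal S_{j-1}$ of registered blocks that contains $B_1,\dots,B_{j-1}$, such that the blocks outside $\mathcal S_j$ contribute less than $\delta_j$
      to the sum in~\eqref{eq:weight}. Let $z$ exceed $V_1,\dots,V_{j-1}$ and all positions of the blocks in~$\mathcal S_j$.
    \item Apply Lemma~\ref{lem:table} to $\delta_j$ and the constant function $z$ to obtain~$e$.
      Let $A=U\cap G_{j-1}$ and choose a rational $q$ with $\lambda(A)+\delta_j\le q\le\lambda(A)+2\delta_j$.
      Infinitely many $w\in I$ are not $(A,q)$-heavy. In case (a) this holds because no string is heavy.
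      In case (b), the heavy strings define a Solovay test relative to $Z$ by Lemma~\ref{lem:heavy}. So $\xi$ has only finitely many heavy prefixes, while it has infinitely many prefixes in~$I$.
      Choose such a $w$ for which the conclusion of Lemma~\ref{lem:table} holds, and let $V_j$ be the corresponding time.
    \item Over the blocks $B$ of the table printed on input $(e,w)$, the quantity
      \[
        \E_\lambda[X_B^{V_j}\mid E_B]+\lambda(A\mid E_B)
      \]
      has average at most $\lambda(A)+10\delta_j$. Let $B_j$ be a block for which it does not exceed this bound, and let $X_j=X_{B_j}^{V_j}$.
  \end{itemize}
  This completes stage~$j$. We have $2^{k_{j-1}}\lambda(A)=P_{j-1}(U)$ and $2^{k_{j-1}}\lambda(A\mid E_{B_j})=P_j(U)$.
  Multiplying the last bound by $2^{k_{j-1}}$ and using~\eqref{eq:density}, we obtain
  \begin{equation}\label{eq:potential}
    \E_{P_j}X_j+P_j(U)\;\le\;P_{j-1}(U)+2^{-j}/8 .
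  \end{equation}

  Let $\rho$ be the following measure on $\Omega$. On each $B_j$, the bits of $\beta$ are uniformly distributed subject to $\beta\in E_{B_j}$, independently for different~$j$.
  All other bits of $\beta$ and $\gamma$ are independent and fair. Note that $\rho$ and $P_j$ agree on events that do not involve the positions of $B_{j+1},B_{j+2},\dots$
  These positions are above $V_j$, so $\E_\rho X_j=\E_{P_j}X_j$. Also, each clopen subset of $U$ has the same measure under $\rho$ and $P_j$ for large~$j$.
  Summing~\eqref{eq:potential} therefore gives
  \begin{equation}\label{eq:sums}
    \sum_j\E_\rho X_j\le\frac38\qquad\text{and}\qquad\rho(U)\le\frac38 .
  \end{equation}

  \medskip
  {\em The predictor is unlikely to make a mistake.}
  Since $\delta_j\to0$, each registered block $B$ lies in $\mathcal S_{j+1}\setminus\mathcal S_j$ for some $j\ge0$.
  It is then disjoint from $B_{j+1},B_{j+2},\dots$, so $\rho(E'_B)=P_j(E'_B)$. For $j=0$ this equals $2^{-r_B}$.
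  For $j\ge1$ we have $\lambda(E'_B\mid E_{B_j})\le2^{-r_B}$: if $B\ne B_j$ the events are independent, and if $B=B_j$ they are disjoint.
  By~\eqref{eq:density}, $\rho(E'_B)\le2^{k_{j-1}}2^{-r_B}$. Using~\eqref{eq:weight} and the choice of $\mathcal S_j$, we get
  \[
    \sum_B\rho(E'_B)\;\le\;\frac14+\sum_{j\ge1}2^{k_{j-1}}\delta_j\;=\;\frac14+\frac1{100}.
  \]
  Almost surely, $\beta$ lies in all sets $E_{B_j}$. Together with~\eqref{eq:sums}, this shows that with positive $\rho$-probability, $\beta$ is outside $U$ and the predictor succeeds on $\alpha\oplus\beta$.

  \medskip
  {\em The gambler's capital is almost surely bounded.}
  Let $Q_j$ be the event that a forced move for $B_j$ is made after time $V_j$, and none is made up to this time. We first show that $\sum_j\rho(Q_j)$ is finite.

  For an outcome in $Q_j$, consider the first move that is forced for one of $B_j,B_{j+1},\dots$
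  It occurs after time $V_j$, because the blocks after $B_j$ cannot be reached earlier. Consider the history before this move.
  The histories obtained in this way are disjoint events, and they cover~$Q_j$. In each of them, the positions read contain no check of any $B_i$ with $i\ge j$.
  By Lemma~\ref{lem:block}(ii), applied to each of these blocks, such a history has the same probability under $\rho$ and~$P_{j-1}$.
  Moreover, it is contained in $D_{B_i}$ for some $i\ge j$, and it is disjoint from $R^{V_j}_{B_j}$.
  By~\eqref{eq:density}, Lemma~\ref{lem:table}(i) and $\delta_{i+1}\le\delta_i/2$,
  \[
    \rho(Q_j)\;\le\;2^{k_{j-1}}\Big(\lambda\big(H\setminus R^{V_j}_{B_j}\big)+\sum_{i\ge j}\lambda(D_{B_i}\setminus H)\Big)\;\le\;2^{k_{j-1}}\cdot5\delta_j\;\le\;2^{-j}.
  \]

  By the Borel--Cantelli lemma and~\eqref{eq:sums}, almost surely only finitely many $Q_j$ occur and $\sum_jX_j$ is finite.
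  In such an outcome, for all large $j$ we have $X_j<1$ and $Q_j$ does not occur. For these $j$, either no move is ever forced for $B_j$, or all of $B_j$ has been read by time~$V_j$.
  In both cases the sum of $|h|$ over all forced moves for $B_j$ is at most~$X_j$. The finitely many remaining blocks have finitely many forced moves.
  Hence the sum of $|h|$ over all moves that are forced for some $B_j$ is finite, and these moves multiply the capital by a bounded factor.

  In every other move, the answer is a fair bit under $\rho$, given the history. This follows from Lemma~\ref{lem:block}(iii) and the independence of the blocks.
  So the product of the factors $1\pm h$ over these other moves is a nonnegative martingale under $\rho$, and is almost surely bounded. Hence the capital is almost surely bounded.

  The gambler follows each partial computable strategy with oracle $\alpha$ on a set of seeds of positive measure, and the seed is independent of~$\beta$.
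  Therefore $\rho$-almost every $\beta$ is KL-random relative to~$\alpha$.
  In particular, there is such a $\beta$ outside $U$ for which the predictor succeeds on $\alpha\oplus\beta$.
\end{proof}

If $\alpha$ is ML-random relative to $Z$, then $\xi=\alpha$ satisfies the condition in (b). This gives all of Theorem~\ref{th:main} except its second item.
For that item, we place each block beyond the part of $\beta$ that a Schnorr test relative to $\beta$ uses for its first few sets.

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $\alpha$ be ML-random relative to $Z$, where $Z$ may be computable.
  Let $\Gamma_1,\Gamma_2,\dots$ enumerate the oracle machines that on input $n$ either diverge or output a clopen set of measure at most~$2^{-n}$.
  Let $T_i(n)$ be the set of oracles $\beta$ for which $\Gamma_i$ halts on all inputs up to $n$, and $T_i(n,t)$ the set of those for which each of these computations takes at most $t$ steps.
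  A computation of $t$ steps uses only the first $t$ bits of the oracle.

  We repeat the construction above with an increasing sequence of sets $U_0\subseteq U_1\subseteq\dots$, each effectively open relative to $Z$, where $U_0$ is the set $U$ of case~(b).
  We also define numbers $0=n_0<n_1<\dots$ and time bounds $t_1,t_2,\dots$ At stage $j$, the set $\mathcal S_j$ and the bound $z$ are chosen as before. The rest of the stage is as follows.
  \begin{itemize}
    \item For each $i\le j$, the measure of $G_{j-1}\cap T_i(n)$ is nonincreasing in~$n$. Fix a rational $q_i$ strictly below its limit and at distance less than $\delta_j/j$ from it.
      Let $f(n)$ be the least $t$ such that $\lambda(G_{j-1}\cap T_i(n,t))>q_i$ for all $i\le j$. Then $f$ is total and computable, the sets
      \[
        L(n)=\bigcup_{i\le j}\big(T_i(n)\setminus T_i(n,f(n))\big)
      \]
      are uniformly effectively open, and $\lambda(G_{j-1}\cap L(n))<\delta_j$ for all large~$n$.
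    \item Say that $w$ has {\em level} $\ell$ if $2^\ell\le|w|<2^{\ell+1}$, and let
      \[
        n(e,\ell)=4\big(k_{j-1}+\max\{r(e,w):w\text{ has level }\ell\}\big).
      \]
      Apply Lemma~\ref{lem:table} to $\delta_j$ and a computable function that equals $\max\{z,f(n(e,\ell))\}$ on pairs $(e,w)$ with $w$ of level~$\ell$. Let $e$ be the resulting index.
    \item Let $A=U_{j-1}\cap G_{j-1}$ and $A_\ell=A\cup\big(G_{j-1}\cap L(n(e,\ell))\big)$. Choose a rational $q$ with $\lambda(A)+2\delta_j\le q\le\lambda(A)+3\delta_j$.
      For large $\ell$ we have $q\ge\lambda(A_\ell)+\delta_j$. By Lemma~\ref{lem:heavy} and Markov's inequality, the sequences whose $2^\ell$ prefixes of level $\ell$ are all $(A_\ell,q)$-heavy
      then form a set of measure at most $2^{-\ell}2^{e+2}/\delta_j^2$. These sets are a Solovay test relative to~$Z$.
      Hence, for all large $\ell$, some prefix $w$ of $\alpha$ of level $\ell$ is not $(A_\ell,q)$-heavy.
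      Choose such $\ell$ and $w$, so large that $w\in I$, the conclusion of Lemma~\ref{lem:table} holds, and $n(e,\ell)>n_{j-1}$.
    \item Set $n_j=n(e,\ell)$, $t_j=f(n_j)$ and $U_j=U_{j-1}\cup L(n_j)$, so that $A_\ell=U_j\cap G_{j-1}$. Let $V_j$ be the time given by Lemma~\ref{lem:table}, and let $B_j$ be a block of the table with
      \[
        \E_\lambda[X_{B_j}^{V_j}\mid E_{B_j}]+\lambda(A_\ell\mid E_{B_j})\le\lambda(A)+11\delta_j .
      \]
  \end{itemize}
  Now~\eqref{eq:potential} holds with $U_j$ on the left and $U_{j-1}$ on the right. Hence~\eqref{eq:sums} holds for $U=\bigcup_jU_j$, and the rest of the previous proof applies without change.
  With positive $\rho$-probability, $\beta$ is outside $U$, it is KL-random relative to $\alpha$, and the predictor succeeds on $\alpha\oplus\beta$. Such a $\beta$ is ML-random relative to~$Z$.

  \medskip
  It remains to show that $\alpha$ is Schnorr random relative to $\rho$-almost every $\beta\notin U$.
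  Fix $i$, and let $O_n$ be the set of $\beta$ for which $\Gamma_i^\beta(n)$ halts and outputs a set that contains~$\alpha$.
  Viewed as a function of $\alpha$, the measure $\lambda(O_n)$ is lower semicomputable, uniformly in $n$, and has mean at most~$2^{-n}$.
  The sets on which it exceeds $2^{-n/2}$ thus form a Solovay test. Since $\alpha$ is ML-random, $\lambda(O_n)\le2^{-n/2}$ for all large~$n$.

  For $n_{j-1}<n\le n_j$, let $O'_n$ be the set of $\beta\in O_n$ for which the computation takes at most $t_j$ steps.
  The blocks $B_j,B_{j+1},\dots$ lie above $t_j$, and $n>n_{j-1}\ge4k_{j-1}$. So for large $n$,
  \[
    \rho(O'_n)=P_{j-1}(O'_n)\le2^{k_{j-1}}2^{-n/2}\le2^{-n/4}.
  \]
  By the Borel--Cantelli lemma, $\rho$-almost every $\beta$ lies in only finitely many sets~$O'_n$.
  Suppose that moreover $\beta\notin U$ and $\Gamma_i^\beta$ is total. At each stage $j\ge i$, the set $L(n_j)$ was added to $U$, so $\beta\in T_i(n_j,t_j)$.
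  Hence for large $n$, if $\beta\in O_n$ then $\beta\in O'_n$. It follows that $\alpha$ lies in only finitely many sets $\Gamma_i^\beta(n)$.
  Almost surely this holds for all $i$ simultaneously, which completes the proof.
\end{proof}

\end{document}
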